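\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{defi}{Definition}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\ccF{\mathcal{F}}
\def\ccV{\mathcal{V}}
\def\va{\varepsilon}
\def\la{\lambda}
\def\ls{\leqslant}
\def\gs{\geqslant}

\begin{document}
\title{\bf The positive part of an infinitely divisible process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decomposition theorem of Bednorz and Martynek splits an infinitely divisible process into a part bounded by chaining and a positive part, which is left undescribed. We prove that the positive part is bounded by chaining with brackets, up to a remainder of relative $L^1$-norm $e^{-\la}$, at the optimal cost $\la/\log(1+\la)$. For $N$ indices this gives a deterministic formula for the expected supremum whose accuracy is exactly of order $\sqrt{\log N/\log\log N}$. We answer Talagrand's convex hull problem for positive selector processes in the negative and find the exact order of the loss. For canonical processes with regularly growing moments, including heavy-tailed Weibull processes, the formula is dimension-free. For i.i.d.\ variables with a finite moment of order above one, regular growth is also necessary.
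\end{abstract}

\section{Introduction}
\subsection{Infinitely divisible processes}
Let $(\Omega,\nu)$ be a $\sigma$-finite measure space, $(Z_i)$ a Poisson point process of intensity $\nu$, and $(\va_i)$ an independent Bernoulli sequence. For a function $t$ with $\int t^2\wedge1\,d\nu<\infty$ put
\begin{equation}\label{series}
X_t=\sum_i\va_it(Z_i),\qquad |X|_t=\sum_i|t(Z_i)|.
\end{equation}
Every symmetric infinitely divisible process with no Gaussian component and a countable index set has such a representation, see \cite{Ros,BM}. We study $\E\sup_{t\in T}X_t$ for a countable set $T$ of functions. A translation lets us assume that $0\in T$, and then $\E\sup_T|X_t|\ls2\E\sup_TX_t$.

The letter $L$ denotes a universal constant, not always the same. We write $\|f\|_p$ for the norm of $L^p(\nu)$, $d_p$ for the corresponding distance, and $\|V\|_{L^p}$ for the norm of a random variable. Relations between functions hold $\nu$-a.e. Let $N_0=1$ and $N_n=2^{2^n}$ for $n\gs1$. As usual,
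$$\gamma_\alpha(T,d)=\inf\sup_{t\in T}\sum_{n\gs0}2^{n/\alpha}\operatorname{diam}_d P_n(t),$$
where the infimum is over nested partitions of $T$, the $n$-th having at most $N_n$ cells, and $P_n(t)$ is the cell of $t$.

\subsection{Two related point processes}
Besides this \emph{Poisson model}, we use the notation (\ref{series}) in two other models.

In the \emph{selector model} $\Omega$ is finite, and each $z\in\Omega$ belongs to $\{Z_i\}$ with probability $\nu_z=\nu(\{z\})$, independently of the others.

In the \emph{canonical model} we are given independent symmetric variables $Y_1,\dots,Y_d$. We take $\Omega=\{1,\dots,d\}\times[0,\infty)$ and $Z_i=(i,|Y_i|)$, and $\nu$ is the sum of the laws of the $Z_i$. A vector $t\in\R^d$ is identified with the function $(i,y)\mapsto t_iy$, so that $(X_t)$ is distributed as $(\sum_it_iY_i)$.

In all three models $\E|X|_f=\|f\|_1$, a set $B$ contains no point with probability at most $e^{-\nu(B)}$, and for $f\gs0$
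\begin{equation}\label{laplace}
1+\int(e^f-1)\,d\nu\ls\E e^{|X|_f}\ls\exp\int(e^f-1)\,d\nu .
\end{equation}

\subsection{History of the problem}
Talagrand \cite{T93} proved the following theorem in the Poisson model under a condition on $\nu$. Bednorz and Martynek \cite{BM} removed that condition with the help of the Bernoulli theorem \cite{BL}. The selector version is a case of the decomposition theorem for random series of functions \cite[Section 11.10]{T21}. We need that version only for Theorem \ref{canon}.

\begin{theo}[\cite{BM,T21}]\label{old}
In the Poisson or selector model let $T$ be countable, $0\in T$ and $S=\E\sup_TX_t<\infty$. Then $T\subset T_1+T_2$, where $0\in T_1$ and
$$\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)+\E\sup_{t\in T_2}|X|_t\ls LS.$$
\end{theo}

Keeping one decomposition of each $t$, we may assume that $|T_2|\ls|T|$. The last term is again an expected supremum, and the theorem does not explain why it is small. Talagrand \cite[Section 13.1]{T21} asked, for selectors, whether a union bound and convexity always explain it. For a set $U$ of functions define
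$$M(U)=\inf\Big\{s+\sum_{f\in\ccV}\E(|X|_f-s)_+\Big\}.$$
The infimum is over $s\gs0$ and countable sets $\ccV$ of nonnegative functions whose solid convex hull contains $U$. This means that each $u\in U$ satisfies $|u|\ls\sum_{f\in\ccV}a_ff$ for some $a_f\gs0$ with $\sum a_f\ls1$. Clearly $\E\sup_U|X|_u\ls M(U)$. The question is whether $M(U)\ls L\E\sup_U|X|_u$.

Park and Pham \cite{PP} proved a related conjecture of Talagrand: the \emph{event} that a positive selector process is large has a cover by simple events of small total probability. Bednorz, Martynek and Meller extended this to positive infinitely divisible and canonical processes \cite{BMM1,BMM2}. Stronger covering theorems are due to Pham \cite{Pham}, Li \cite{Li} and OpenAI \cite{OAI}. These results concern configurations of points, and do not dominate the functions of $U$. We shall see that the two questions have different answers.

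For canonical processes, deterministic two-sided bounds are known under two-sided conditions on the growth of moments \cite{LaT} and for log-concave tails \cite{HWW,BMM3}. Neither class contains the Weibull tails $\exp(-x^r)$ with $r<1$. For these, Bogucki \cite{Bog} gave a bound involving a random permutation. Lata\l a \cite{Lat} asked whether convex hulls of linear forms suffice, and Hu and Wang \cite{HW} showed that they do not.

\section{Overview of the results}
The positive part will be measured by chaining with upper brackets.

\begin{defi}
For a set $U$ of functions let
$$\gamma_+(U)=\inf\sup_{u\in U}\sum_{n\gs0}\big\||X|_{f_n(u)}\big\|_{L^{2^n}}.$$
The infimum is over families $\ccF_n$ of nonnegative functions with $|\ccF_n|\ls N_n$, and over choices $f_n(u)\in\ccF_n$ such that $|u|\ls\sum_nf_n(u)$. Put
$$\Gamma(T)=\inf\big\{\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)+\gamma_+(T_2):\ T\subset T_1+T_2,\ 0\in T_1\big\}.$$
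\end{defi}

These functionals involve only moments of single variables, and our proofs bound these moments by the explicit norms in (\ref{moment}) below. Write
$$\ell(\la)=\frac{\la}{\log(1+\la)}.$$
Our main result is the following strengthening of the theorem of \cite{BM}.

\begin{theo}\label{main}
In the Poisson model let $T$ be countable, $0\in T$ and $S=\E\sup_TX_t<\infty$. For every $\la\gs1$ we can write $T\subset T_1+T_2+T_3$, where $0\in T_1$ and
\begin{gather}
\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)+\E\sup_{t\in T_2\cup T_3}|X|_t\ls LS,\label{ma}\\
\gamma_+(T_2)\ls L\,\ell(\la)\,S,\label{mb}\\
\sup_{t\in T_3}\|t\|_1\ls e^{-\la}S.\label{mc}
\end{gather}
The order of $\ell(\la)$ is optimal. For every large $\la$ there is a process with $T$ finite and $0<S<\infty$ such that every decomposition with $0\in T_1$ and (\ref{mc}) has
$\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)+\gamma_+(T_2)\gs\ell(\la)S/L$.
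\end{theo}

For a finite index set the remainder can be absorbed, and no random supremum is left.

\begin{theo}\label{finite}
In the Poisson model let $0\in T$ and $|T|\ls N$, where $N\gs16$. Then
$$\frac1L\,\E\sup_{t\in T}X_t\ls\Gamma(T)\ls L\sqrt{\frac{\log N}{\log\log N}}\;\E\sup_{t\in T}X_t .$$
For every $N$ the factor on the right is optimal up to the value of $L$.
\end{theo}

For comparison, Theorem \ref{old} and a direct union bound give the factor $\log N/\log\log N$. The next result answers Talagrand's question.

\begin{theo}\label{selector}
In the selector model with all $\nu_z=\delta$, every bounded $U\subset[0,\infty)^\Omega$ satisfies
$$M(U)\ls L\,\ell\big(\log(e/\delta)\big)\,\E\sup_{u\in U}|X|_u.$$
For every $\delta\in(0,1]$ the factor is optimal up to the value of $L$, even for classes of indicators. In particular it cannot be replaced by a universal constant.
\end{theo}

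So neither $\Gamma$ nor $M$ characterizes all processes with universal constants. For canonical processes we can say when $\Gamma$ does. Call $Y$ \emph{$\alpha$-regular} if $\|Y\|_{L^{2p}}\ls\alpha\|Y\|_{L^p}<\infty$ for all $p\gs1$. All Weibull variables, and all symmetric variables with log-concave tails, are $\alpha$-regular for some $\alpha$.

\begin{theo}\label{canon}
Consider the canonical model.

(a) If all $Y_i$ are $\alpha$-regular, then for every finite $T\subset\R^d$ with $0\in T$,
$$\frac1L\,\E\sup_{t\in T}X_t\ls\Gamma(T)\ls K(\alpha)\,\E\sup_{t\in T}X_t,$$
where $K(\alpha)$ depends only on $\alpha$.

(b) Let the $Y_i$ be copies of $Y$, where $0<\E|Y|^p<\infty$ for some $p>1$. If $\Gamma(T)\ls K\E\sup_TX_t$ with one constant $K$ for all $d$ and all such $T$, then $Y$ is $\alpha$-regular for some $\alpha$.
\end{theo}

\subsection{Upper bound}
Suppose that $G_t$ is linear in $t$ and that $\E e^{G_t}\ls\exp\int(\cosh t-1)\,d\nu$. Then $G$ satisfies Bernstein's inequality, and generic chaining \cite[Theorem 2.2.23]{T14} gives, for countable $T_1\ni0$,
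\begin{equation}\label{chain}
\E\sup_{t\in T_1}|G_t|\ls L\big(\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)\big).
\end{equation}
By (\ref{laplace}) with $f=\log\cosh t$, this applies to $X$. Next,
\begin{equation}\label{hull}
\E\sup_{u\in U}|X|_u\ls M(U)\ls8\gamma_+(U).
\end{equation}
Indeed, take families $\ccF_n$ witnessing $\gamma_+(U)<a$. Let $\ccV$ consist of the functions $af/\||X|_f\|_{L^{2^n}}$, $f\in\ccF_n$, for which the norm is positive and finite. The solid convex hull of $\ccV$ contains $U$. With $s=4a$, the inequality $(x-s)_+\ls x^ps^{1-p}$ bounds the sum defining $M(U)$ by $a\sum_nN_n4^{1-2^n}\ls4a$.

Together, (\ref{chain}) and (\ref{hull}) prove $\E\sup_TX_t\ls L\Gamma(T)$ in all three models.

We also record that for $p\gs1$ and functions $f\gs0$, $\la>0$,
\begin{equation}\label{moment}
\big\||X|_f\big\|_{L^p}\ls p\,\|f/\la\|_\infty+\int f\,\frac{e^\la-1}{\la}\,d\nu .
\end{equation}
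To see this, assume that the right side is finite and that $a=\|f/\la\|_\infty>0$. Put $\Lambda=\int(e^{f/a}-1)\,d\nu$. By convexity $a\Lambda$ is at most the integral in (\ref{moment}). The variable $V=|X|_f/a-\Lambda$ has $\E e^V\ls1$, and $V_+^p\ls p^pe^V$, so $\|V_+\|_{L^p}\ls p$.

\subsection{Strategy for the lower bound}\label{strategy}
All our decompositions come from one statement about positive processes, in which $\la$ may be a function.

\begin{prop}\label{key}
Consider the Poisson or selector model on a finite $\Omega$. Let $S>0$, and let $U$ be a finite set of functions with $0\ls u\ls2S$ and $\E\max_U|X|_u\ls S$. Let $\la:\Omega\to[\la_0,\infty)$, where $\la_0\gs1$. In the selector model assume that $\nu_ze^{\la(z)}\ls e$ for all $z$.

Then there are families $\ccF_n$, $n\gs1$, of nonnegative functions with $|\ccF_n|\ls N_{n-1}$, and for each $u\in U$ there are $f_n(u)\in\ccF_n$ and $r(u)\gs0$, such that $u\ls\sum_{n\gs1}f_n(u)+r(u)$ and
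\begin{equation}\label{keyeq}
\sum_{n\gs1}\Big(2^n\|f_n(u)/\la\|_\infty+\int f_n(u)e^{\la_0-\la}\,d\nu\Big)+\int r(u)e^\la\,d\nu\ls LS.
\end{equation}
\end{prop}

We discard the points with $\nu_z=0$. Let $\xi_z$ be the number of points of the process at $z$. These variables are independent, Poisson or Bernoulli, with means $\nu_z$. Let $k_0$ be the least integer with $4^{-k_0}\la_0<2S$, and put
$$A_k(u)=\{z:u(z)>4^{-k}\la(z)\}.$$
These sets are empty for $k<k_0$, and all sums over $k$ below run over $k\gs k_0$. Summing a geometric series gives
\begin{equation}\label{layers}
\tfrac13u\ls\sum_k4^{-k}\la\1_{A_k(u)}\ls\tfrac43u .
\end{equation}
We give each level its own independent copy $\xi^k$ of $\xi$ and define
$$S^*=\E\max_{u\in U}\sum_k4^{-k}\sum_{z\in A_k(u)}\la(z)\xi^k_z .$$

Consider the measures $d\rho=\la\,d\nu$ and $d\sigma=\la e^\la\,d\nu$. The cost of enclosing a set $A$ approximately in a set $C$ is
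$$c(A,C)=\rho(C)+\sigma(A\setminus C).$$
For a probability $m$ on the subsets of $\Omega$, and a sequence $\mathbf m=(m_k)$ of such probabilities, put
$$H_m(A)=-\log\sum_Cm(C)e^{-c(A,C)},\qquad J_{\mathbf m}(u)=\sum_k4^{-k}H_{m_k}(A_k(u)).$$
The sequence $\mathbf m$ plays the role of a majorizing measure. With $\mu$ running over probabilities on $U$, let
$$\beta'=\inf_{\mathbf m}\max_{u\in U}J_{\mathbf m}(u),\qquad\beta''=\sup_\mu\inf_{\mathbf m}\int J_{\mathbf m}\,d\mu .$$
Finally, let $\beta$ be the infimum, over all choices allowed in Proposition \ref{key}, of the maximum over $u$ of the left side of (\ref{keyeq})). The proposition follows from four inequalities:
$$\beta\overset{\rm(IV)}{\ls}L(\beta'+S),\qquad
\beta'\overset{\rm(III)}{\ls}\beta''\overset{\rm(II)}{\ls}7S^*,\qquad
S^*\overset{\rm(I)}{\ls}\tfrac43S .$$

Step (I) is a positive analogue of Talagrand's chopping maps \cite{T93}. Step (II) is the main one. It couples the process with an index of prescribed law and keeps track of mutual information. Prescribed laws go back to Fernique, and their combination with information theory is due to Liu, van Handel and Zadik; see \cite{LZ} and the references there. The coupling itself is the usual one of entropic optimal transport. The sets it produces resemble hypergraph containers, in particular those of \cite{CS}. Step (III) is a minimax argument, as in \cite{BM}. In step (IV) the usual packing argument is not available, because $c$ is not a distance, so we use sampling instead.

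\section{Proofs}
\subsection{Proof of Inequality (I)}
Fix $z$. Let $a,\phi,\psi$ be functions on $U$, with $\phi(u)$ and $\psi(u)$ nondecreasing functions of $u(z)$. For real $x,y$,
$$\max_U(a+x\phi+y\psi)+\max_U(a+y\phi+x\psi)\ls\max_U\big(a+x(\phi+\psi)\big)+\max_U\big(a+y(\phi+\psi)\big).$$
By symmetry we may assume $x\gs y$. Let $u,v$ attain the two maxima on the left. If $u(z)\gs v(z)$, evaluate the terms on the right at $u$ and $v$; the result exceeds the left side by $(x-y)(\psi(u)-\psi(v))\gs0$. Otherwise evaluate them at $v$ and $u$; the excess is $(x-y)(\phi(v)-\phi(u))\gs0$.

Hence, for i.i.d.\ integrable $\eta,\eta'$,
$$\E\max_U(a+\eta\phi+\eta'\psi)\ls\E\max_U\big(a+\eta(\phi+\psi)\big).$$
By monotone convergence it suffices to treat finitely many levels in $S^*$. The coefficient of $\xi^k_z$ is a nondecreasing function of $u(z)$, and so is any sum of such coefficients. Conditioning on the remaining variables, we can therefore merge the copies $\xi^k_z$ into $\xi_z$, one at a time and for each $z$ in turn, without decreasing the expectation. Now (\ref{layers}) gives $S^*\ls\frac43S$.

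\subsection{Proof of Inequality (II)}
We begin with a single level. Mutual information is denoted by $I$.

\begin{lema}\label{gibbs}
Let $\mu$ be a probability on $U$, and let $A(u)\subset\Omega$ for $u\in U$. There are a coupling of $\xi$ with an index $\tau$ of law $\mu$, and a set $C=C(\xi)$, such that
$$I(\tau;\xi)\ls g,\qquad\E c(A(\tau),C)\ls5g,\qquad\text{where }g=\E\sum_{z\in A(\tau)}\la(z)\xi_z .$$
\end{lema}

\begin{proof}
We may assume that $\mu$ has full support. For $x\in[0,\infty)^\Omega$ and $b\in\R^U$ put
$$V_u(x)=\sum_{z\in A(u)}\la(z)x_z,\qquad Q_b(x)=\sum_u\mu(u)e^{b_u+V_u(x)}.$$
The function $\Phi(b)=\E\log Q_b(\xi)-\sum_u\mu(u)b_u$ is differentiable, and it does not change when a constant is added to $b$. On the hyperplane $\sum\mu(u)b_u=0$ it is at least $\max_u(b_u+\log\mu(u))$, which tends to infinity with $|b|$. So $\Phi$ attains its minimum at a point $b$ of this hyperplane. Define
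$$\mu_x(u)=\mu(u)e^{b_u+V_u(x)}/Q_b(x).$$
The equation $\nabla\Phi(b)=0$ says that $\E\mu_\xi=\mu$. Given $\xi$, draw $\tau$ from $\mu_\xi$. Then $\tau$ has law $\mu$. Since $V_u\gs0$, Jensen's inequality gives $Q_b\gs1$, and so
$$I(\tau;\xi)=\E\log\frac{\mu_\xi(\tau)}{\mu(\tau)}=\E b_\tau+g-\E\log Q_b(\xi)\ls g.$$

Let $q_z(x)=\mu_x\{u:z\in A(u)\}$ and $C=\{z:e^{\la(z)}q_z(\xi)\gs1\}$. Conditioning on $\xi$ gives
\begin{equation}\label{two}
\E c(A(\tau),C)=\sum_z\la(z)\nu_z\,\E\big[1\wedge e^{\la(z)}q_z(\xi)\big],\qquad g=\sum_z\la(z)\,\E[\xi_zq_z(\xi)].
\end{equation}
Let $\mathbf e_z$ be the unit vector at $z$. Adding a point at $z$ multiplies the weight of each $u$ with $z\in A(u)$ by $e^{\la(z)}$. Therefore
$$q_z(x+\mathbf e_z)=\frac{e^{\la(z)}q_z(x)}{1+(e^{\la(z)}-1)q_z(x)}\gs\frac12\big(1\wedge e^{\la(z)}q_z(x)\big).$$
In the Poisson model $\nu_z\E q_z(\xi+\mathbf e_z)=\E[\xi_zq_z(\xi)]$, so (\ref{two}) gives $\E c(A(\tau),C)\ls2g$. In the selector model we separate the two values of $\xi_z$:
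\begin{align*}
\nu_z\E\big[1\wedge e^{\la(z)}q_z(\xi)\big]
&\ls2\nu_z\E[(1-\xi_z)q_z(\xi+\mathbf e_z)]+\nu_ze^{\la(z)}\E[\xi_zq_z(\xi)]\\
&=\big(2(1-\nu_z)+\nu_ze^{\la(z)}\big)\E[\xi_zq_z(\xi)].
\end{align*}
The factor in parentheses is at most $2+e<5$.
\end{proof}

Now fix $\mu$ and let $\tau$ have law $\mu$. We construct $\xi^{k_0},\xi^{k_0+1},\dots$ in turn. Write $\xi^{<k}$ for the vectors preceding $\xi^k$. Given $\xi^{<k}$, apply Lemma \ref{gibbs} to the conditional law of $\tau$ and the sets $A_k(u)$. This produces $\xi^k$ and a set $C_k$ which is a function of $(\xi^{<k},\xi^k)$. The conditional law of $\xi^k$ given $\xi^{<k}$ is the law of $\xi$. Thus the $\xi^k$ are independent copies of $\xi$, and the numbers $g_k=\E\sum_{z\in A_k(\tau)}\la(z)\xi_z^k$ satisfy
$$\sum_k4^{-k}g_k\ls S^*.$$
By the lemma, the data processing inequality and the chain rule,
$$\E c(A_k(\tau),C_k)\ls5g_k,\qquad I(\tau;C_k)\ls\sum_{j=k_0}^kI(\tau;\xi^j\mid\xi^{<j})\ls\sum_{j=k_0}^kg_j .$$

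Let $m_k$ be the law of $C_k$. For any probability $P\ll m_k$, Jensen's inequality gives
$$H_{m_k}(A)\ls\sum_CP(C)\Big(c(A,C)+\log\frac{P(C)}{m_k(C)}\Big).$$
Take $A=A_k(u)$, let $P$ be the law of $C_k$ given $\tau=u$, and average over $u$. The logarithmic term averages to $I(\tau;C_k)$. Hence
$$\int J_{\mathbf m}\,d\mu\ls\sum_k4^{-k}\Big(5g_k+\sum_{j=k_0}^kg_j\Big)=\Big(5+\frac43\Big)\sum_k4^{-k}g_k\ls7S^*.$$

\subsection{Proof of Inequality (III)}
The sequences $\mathbf m$ form a product of simplices, which is compact and convex. Since $\Omega$ is finite, $c$ is bounded. So $H_m(A)$ is uniformly bounded, continuous and convex in $m$. It follows that $\int J_{\mathbf m}\,d\mu$ is continuous and convex in $\mathbf m$, and it is linear in $\mu$. The minimax theorem gives $\beta'=\beta''$, and the infimum defining $\beta'$ is attained.

\subsection{Proof of Inequality (IV)}
We first replace a measure $m$ by a family of sets whose size does not depend on $|\Omega|$ or $|U|$.

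\begin{lema}\label{round}
Let $m$ be a probability on the subsets of $\Omega$ and let $h\gs\la_0$. There is a family $\mathcal D(m,h)$ of at most $e^{21h}$ sets such that, whenever $H_m(A)\ls h$, some $D\in\mathcal D(m,h)$ satisfies
$$\int_De^{\la_0-\la}\,d\rho\ls4h,\qquad\sigma(A\setminus D)\ls7h.$$
\end{lema}

\begin{proof}
Draw a set from $m$, replace it by $\emptyset$ if its $\rho$-measure exceeds $2h$, and call the result $C$. If $H_m(A)\ls h$, then $m\{C':c(A,C')\ls2h\}\gs e^{-h}-e^{-2h}\gs e^{-2h}$. Hence
\begin{equation}\label{good}
\P\big(\sigma(A\setminus C)\ls2h\big)\gs e^{-2h}.
\end{equation}
Let $B=\{z:\P(z\in C)\gs e^{-3h}\}$. As $\E\rho(C)\ls2h$, we have $\rho(B)\ls2he^{3h}$. Given the event in (\ref{good}), a point outside $B$ lies in $C$ with probability at most $e^{-h}\ls1/2$. Taking the conditional expectation of $\sigma(A\setminus C)$, we find that $\sigma(A\setminus B)\ls4h$.

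Put $B'=B\cap\{\la\ls4h\}$. Since $h\gs\la_0$,
$$\sigma(B')\ls2he^{7h},\qquad\int_{B\setminus B'}e^{\la_0-\la}\,d\rho\ls2h.$$
Let $C_1,\dots,C_R$ be independent copies of $C$, with $R=\lfloor e^{21h}\rfloor>16e^{18h}$. Write $x(A,C)=\sigma((A\cap B')\setminus C)$ and $\phi(x)=1\wedge(3-x/h)_+$. The function $\phi$ is $1/h$-Lipschitz. By symmetrization and the contraction principle \cite[Theorem 4.12 and its proof]{LT}, with suprema over all $A\subset\Omega$,
\begin{align*}
&\E\sup_A\Big(\E\phi(x(A,C))-\frac1R\sum_{j\ls R}\phi(x(A,C_j))\Big)
\ls\frac2{Rh}\,\E\sup_A\sum_{j\ls R}\va_jx(A,C_j)\\
&\qquad\ls\frac2{Rh}\sum_{z\in B'}\sigma(\{z\})\,\E\Big|\sum_{j\ls R}\va_j\1_{\{z\notin C_j\}}\Big|
\ls\frac{2\sigma(B')}{h\sqrt R}<e^{-2h}.
\end{align*}
Fix a realization for which the first supremum is less than $e^{-2h}$. If $H_m(A)\ls h$, then $\E\phi(x(A,C))\gs e^{-2h}$ by (\ref{good}). So $\phi(x(A,C_j))>0$ for some $j$, that is, $x(A,C_j)<3h$. The sets $D_j=C_j\cup(B\setminus B')$ therefore form the required family.
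\end{proof}

Let $\mathbf m$ attain $\beta'$, and fix the families $\mathcal D(m_k,h)$. Consider $u\in U$. Let $h_k'$ be the least power of two with $h_k'\gs H_{m_k}(A_k(u))+\la_0$, and put
$$h_k=\max_{k_0\ls j\ls k}2^{k-j}h_j'=2^{j_k}.$$
The integers $j_k$ increase strictly, and $j_k\gs k-k_0$. Since $4^{-k_0}\la_0<2S$,
$$\sum_k4^{-k}h_k\ls2\sum_k4^{-k}h_k'\ls L(\beta'+S).$$
Choose $D_k\in\mathcal D(m_k,h_k)$ for the set $A_k(u)$ as in Lemma \ref{round}. Define
$$f_{j_k+7}(u)=3\cdot4^{-k}\la\1_{D_k},\qquad r(u)=3\sum_k4^{-k}\la\1_{A_k(u)\setminus D_k},$$
and $f_n(u)=0$ for all other $n$. By (\ref{layers}), $u\ls\sum_nf_n(u)+r(u)$.

The equality $j_k=j$ forces $k_0\ls k\ls k_0+j$. So, as $u$ varies, $f_{j+7}(u)$ takes at most $1+(j+1)e^{21\cdot2^j}\ls N_{j+6}$ values. The left side of (\ref{keyeq}) is at most $3(128+4+7)\sum_k4^{-k}h_k$. This proves (IV), and with it Proposition \ref{key}.

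\subsection{Construction of the decompositions}\label{constr}
Large values are handled by a single bracket, placed at level $n=0$.

\begin{lema}\label{large}
In the Poisson or selector model let $U$ be countable and $\E\sup_U|X|_u\ls S$, where $0<S<\infty$. Put $F=\sup_U|u|$ and $f_0=F\1_{\{F>2S\}}$. Then $\|f_0\|_1\ls2S$.
\end{lema}

\begin{proof}
Let $E=\{F>2S\}$. By Markov's inequality, the probability $\pi$ that $E$ contains no point is at least $1/2$. In particular $\nu(E)<\infty$. For $B\subset E$, the probability that $E$ contains exactly one point, and that it lies in $B$, is at least $\pi\nu(B)$. Hence $S\gs\pi\int_EF\,d\nu$.
\end{proof}

Below we omit the trivial cases where the expected supremum is zero or infinite.

\begin{proof}[Proof of (\ref{ma})--(\ref{mc})]
Let $T\subset T_1+T'$ be given by Theorem \ref{old}, with $|T'|\ls|T|$ and $\E\sup_{T'}|X|_t\ls S':=LS$. Take $F$ and $f_0$ from Lemma \ref{large} for $T'$ and $S'$.

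We show in Section \ref{limit} that for constant $\la=\la_0$ the Poisson case of Proposition \ref{key} holds for any $\sigma$-finite $\Omega$ and any countable $U$. Apply it to the functions $|t|\1_{\{F\ls2S'\}}$, $t\in T'$, with the constant $\la'=\la+L_0$. If the universal constant $L_0$ is large enough, we obtain $f_n(t)$ and $r(t)$ with
$$\sum_{n\gs1}\big(2^n\|f_n(t)\|_\infty+\la'\|f_n(t)\|_1\big)\ls L\la'S,\qquad\|r(t)\|_1\ls e^{-\la}S.$$
For $t\in T'$ put
$$t_2=\operatorname{sgn}(t)\min\Big(|t|,\ f_0+\sum_{n\gs1}f_n(t)\Big),\qquad t_3=t-t_2,$$
and let $T_2$, $T_3$ be the sets of these functions. Since $|t_2|,|t_3|\ls|t|$, (\ref{ma}) holds. Moreover $|t_3|\ls\min(r(t),2S')$, which gives (\ref{mc}). Finally, (\ref{moment}) with the constant weight $\log(1+\la')$ yields
\begin{equation}\label{cost}
\|f_0\|_1+\sum_{n\gs1}\big\||X|_{f_n(t)}\big\|_{L^{2^n}}\ls2S'+\frac{L\la'S}{\log(1+\la')}\ls L\ell(\la)S.
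\end{equation}
This proves (\ref{mb}).
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{finite}]
Keep the same notation. Let $n$ be least with $N_{n-1}\gs N$, so that $2^n\ls L\log N$. Replace $f_n(t)$ by $f_n(t)+|t_3|$. The new family has at most $N_{n-1}N\ls N_n$ members, and the brackets now dominate $T'$. By (\ref{moment}) with the constant weight $\la$, the sum in (\ref{cost}) increases by at most
$$\big\||X|_{t_3}\big\|_{L^{2^n}}\ls\frac{2^{n+1}S'+S}{\la}\ls\frac{LS\log N}{\la}.$$
Thus $\Gamma(T)\ls LS(\ell(\la)+\la^{-1}\log N)$. Take $\la=\sqrt{\log N\log\log N}$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{selector}]
By rounding the coordinates up to a fine grid we may assume that $U$ is finite. Let $S=\E\max_U|X|_u$. Apply Lemma \ref{large}, and then Proposition \ref{key} with $\la=\la_0=\log(e/\delta)$. The brackets satisfy (\ref{cost}). Since $\delta e^\la=e$, the remainder satisfies $|X|_{r(u)}\ls\sum_zr(u)(z)\ls LS$ for every realization. Add $r(u)$ to $f_n(u)$ at one level $n\gs2$ with $N_{n-1}\gs|U|$. This gives $\gamma_+(U)\ls L\ell(\la)S$, and (\ref{hull}) finishes the proof.
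\end{proof}

\subsection{Proof of optimality}\label{opt}
Fix integers $w,q\gs2$ and $R\gs1$, and write $[q]=\{1,\dots,q\}$. Let $W$ be the disjoint union of the sets
$$W_i=[q]^{[w]\setminus\{i\}}\times[R],\qquad i\ls w,$$
each of cardinality $b=Rq^{w-1}$. Points $v\in W_i$ and $v'\in W_j$ with $i\ne j$ are \emph{linked} if $v(j)=v'(i)$. There are $\binom w2b^2/q$ linked pairs. A \emph{clique} is a set, possibly empty, of pairwise linked points. Let $T_W$ be the set of indicators of cliques, so that $|T_W|\ls(b+1)^w$.

Take independent variables $x_{\{i,j\}}$, uniform on $[q]$. Define $v_i\in W_i$ by $v_i(j)=x_{\{i,j\}}$, with an independent uniform last coordinate. Then $\{v_1,\dots,v_w\}$ is always a clique, and $v_i$ is uniform on $W_i$.

We use Finner's inequality \cite{Fin}. If $\zeta_1,\dots,\zeta_w$ are functions of independent variables, each of which enters at most two of the $\zeta_i$, then for $g\gs0$
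\begin{equation}\label{finner}
\E\prod_{i\ls w}g(\zeta_i)^{1/2}\ls\prod_{i\ls w}\big(\E g(\zeta_i)\big)^{1/2}.
\end{equation}
This applies to $\zeta_i=v_i$. The process itself will contain no large clique. The next lemma shows that every union bound for the process nevertheless applies to the random clique.

\begin{lema}\label{plant}
In any of the three models, let $\Omega_1,\dots,\Omega_w$ be a partition of $\Omega$ such that the restrictions of the point process to its parts are independent. Let $\zeta_i\in\Omega_i$ be random points satisfying (\ref{finner}), with $\P(\zeta_i\in B)\ls\nu(B)$ for all measurable $B$. If $U$ is countable and $M(U)<a$, then
$$\P\Big(\sup_{u\in U}\sum_{i\ls w}|u(\zeta_i)|\ls90a\Big)\gs\frac23 .$$
\end{lema}

\begin{proof}
Let $\ccV$ witness $M(U)<a$. Put $s=9a$ and $\pi_f=\P(|X|_f>s)$. By Markov's inequality, $\sum_{f\in\ccV}\pi_f\ls1/8$. The set $B=\bigcup_{f\in\ccV}\{f>s\}$ thus contains a point of the process with probability at most $1/8$. Hence $\nu(B)\ls\log(8/7)\ls1/7$, and some $\zeta_i$ lies in $B$ with probability at most $1/7$.

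Fix $f\in\ccV$ and $\pi\in(\pi_f,1/4]$, and let $g=f\1_{\Omega\setminus B}\ls s$. We claim that
$$\P(|X|_g>2js)\ls\pi^j,\qquad j\gs0 .$$
Indeed, $|X|_g$ is the final value of a nondecreasing process with independent increments and jumps at most $s$. (In the Poisson model give the points independent uniform arrival times.) When this process first exceeds $s$, it is at most $2s$. Its later increment is conditionally stochastically dominated by $|X|_g$. The claim follows by induction.

Define $\theta$ by $e^{\theta s}=\pi^{-1/4}$. Then $\E e^{\theta|X|_g}\ls\sum_{j\gs0}\pi^{-(j+1)/2}\pi^j\ls2\pi^{-1/2}$. By (\ref{finner}), the left inequality in (\ref{laplace}) and independence,
$$\E\exp\Big(\frac\theta2\sum_ig(\zeta_i)\Big)\ls\prod_i\Big(1+\int_{\Omega_i}(e^{\theta g}-1)\,d\nu\Big)^{1/2}\ls\big(\E e^{\theta|X|_g}\big)^{1/2}\ls\sqrt2\,\pi^{-1/4}.$$
So $\P(\sum_ig(\zeta_i)>10s)\ls\sqrt2\,\pi$. Let $\pi\downarrow\pi_f$ and sum over $f$. Outside an event of probability at most $1/7+\sqrt2/8<1/3$, we have $\sum_if(\zeta_i)\ls10s$ for all $f\in\ccV$. This bound passes to the solid convex hull.
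\end{proof}

\begin{lema}\label{signed}
In the setting of Lemma \ref{plant} let $T$ be finite and $y>0$. Suppose that a.s., for every $J\subset[w]$, some $t\in T$ has $t(\zeta_i)\gs y$ for $i\in J$ and $t(\zeta_i)=0$ for $i\notin J$. Let $T\subset T_1+T_2+T_3$, where $0\in T_1$ and $\sum_i|t(\zeta_i)|\ls\Delta$ a.s.\ for each $t\in T_3$. Then
$$wy/2\ls L\big(\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty)+\gamma_+(T_2)\big)+\Delta .$$
In particular $\Gamma(T)\gs wy/L$.
\end{lema}

\begin{proof}
We may assume that the $T_j$ are finite. Put $G_t=\frac12\sum_i\va_it(\zeta_i)$, with signs independent of the $\zeta_i$. Since $\cosh(x/2)\ls(\cosh x)^{1/2}$, (\ref{finner}) gives $\E e^{G_t}\ls\exp\int(\cosh t-1)\,d\nu$. So (\ref{chain}) applies to $G$.

With probability at least $9/10$, therefore, $\sup_{T_1}G_t\ls L(\gamma_2(T_1,d_2)+\gamma_1(T_1,d_\infty))$. By Lemma \ref{plant} and (\ref{hull}), $\sup_{T_2}G_t\ls L\gamma_+(T_2)$ with probability at least $2/3$. Taking $J=\{i:\va_i=1\}$ shows that $2\sup_TG_t\gs wy/2$ with probability at least $1/2$. These three events intersect in a set of positive probability.
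\end{proof}

\begin{proof}[Optimality in Theorems \ref{main} and \ref{finite}]
Take $q=w^2$, $R=1$, $\Omega_i=W_i$, $\nu_z=1/b$, $T=T_W$ and $\zeta_i=v_i$. If a clique carries $k$ points of the Poisson process, then any two of them are linked or have the same position. Since $k\ls1+\binom k2$,
$$0<S\ls\E\sup_T|X|_t\ls1+\binom w2\frac1q+\frac w{2b}\ls2 .$$
Lemma \ref{signed} applies with $y=1$, so $\Gamma(T)\gs w/L$. Also $|T|\ls w^{2w^2}$. For large $N$, the largest $w$ with $w^{2w^2}\ls N$ is at least $\sqrt{\log N/\log\log N}/L$. Bounded $N$ are covered by $S\ls L\Gamma(T)$. This completes Theorem \ref{finite}.

For Theorem \ref{main} take the largest $w$ with $b=w^{2(w-1)}\ls e^\la$, so that $w\gs\ell(\la)/L$. If (\ref{mc}) holds, then $\sum_i|t(v_i)|\ls b\|t\|_1\ls2$ for $t\in T_3$. Lemma \ref{signed} with $\Delta=2$ gives the claim for large $\la$.
\end{proof}

\begin{proof}[Optimality in Theorem \ref{selector}]
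By (\ref{hull}) we may assume $\delta\ls1/4$. Take the largest $w$ with $w^{2(w-1)}\ls1/\delta$ and put $q=w^2$. Choose $R$ so that $1\ls\delta b\ls2$, and let $\Omega_i=W_i$. Counting linked pairs as above gives $\E\sup_{T_W}|X|_t\ls1+4\binom w2/q\ls3$. Lemma \ref{plant} with $\zeta_i=v_i$ gives $M(T_W)\gs w/90\gs\ell(\log(e/\delta))/L$.
\end{proof}

\subsection{Proof of Theorem \ref{canon}(a)}
Regularity allows us to replace the probabilities of the values of $Y_i$ by their cube roots. This gain pays for the factor $e^\la$ in (\ref{moment}). In this section $K$ depends only on $\alpha$, and $S=\E\sup_TX_t>0$.

Discard the null variables and rescale the others so that $\E|Y_i|=1$. Rescaling $T$ inversely leaves $S$ and $\Gamma(T)$ unchanged. Fix $l_0\gs1$ so large that $F_*=\max_T|t|\1_{\{y>2^{l_0}\}}$ has $\|F_*\|_1\ls S$. Consider the cells
$$E_{i,0}=\{i\}\times[0,1],\qquad E_{i,l}=\{i\}\times(2^{l-1},2^l],\quad1\ls l\ls l_0 .$$
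On the set of pairs $(i,l)$ with $\nu(E_{i,l})>0$ take selectors $\xi_{i,l}$ with means $\tilde\nu_{i,l}=\nu(E_{i,l})^{1/3}$. For $t\in T$ put $\tilde t(i,l)=2^lt_i$. The signed selector process at $\tilde t$ equals $\sum_it_iV_i$, where $V_i=\sum_l2^l\va_{i,l}\xi_{i,l}$.

\begin{lema}\label{boost}
We have $\E\sup_{t\in T}\sum_it_iV_i\ls KS$.
\end{lema}

\begin{proof}
Fix $i$ and $p\gs1$, and put $a=2\|Y_i\|_{L^{6p}}\gs2$. Markov's inequality gives $\tilde\nu_{i,l}\ls1\wedge(a2^{-l})^{2p}$. Since $|V_i|\ls2\max_l2^l\xi_{i,l}$,
$$\E|V_i|^p\ls2^p\sum_{l\gs0}\min(2^{lp},a^{2p}2^{-lp})\ls4(2a)^p .$$
So $\|V_i\|_{L^p}\ls16\alpha^3\|Y_i\|_{L^p}$. For $x=\|Y_i\|_{L^p}/2$, the Markov and Paley--Zygmund inequalities now give
$$\P(|V_i|>128\alpha^5x)\ls(2\alpha)^{-2p}\ls\P(|Y_i|>x).$$
By continuity in $p$ this covers $1/2\ls x<\|Y_i\|_{L^\infty}/2$. For larger $x$ the left side vanishes, and for $x<1/2$ the right side is at least $(2\alpha)^{-2}$. Thus $\P(|V_i|>Kx)\ls K\P(|Y_i|>x)$ for all $x>0$. For independent symmetric variables such a comparison of tails implies
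$$\E\sup_T\Big|\sum_it_iV_i\Big|\ls K^2\,\E\sup_T\Big|\sum_it_iY_i\Big|,$$
see \cite[Lemma 4.6]{LT}. The last expectation is at most $2S$.
\end{proof}

Theorem \ref{old} for these selectors gives $\tilde t=\tilde t_1+\tilde t_2$. The functions $\tilde t_1$ lie in a set $\tilde T_1\ni0$ with $\gamma_2+\gamma_1\ls KS$ for the distances of $\tilde\nu$. The positive selector process indexed by the $\tilde t_2$ has expected supremum at most $KS$.

Apply Lemma \ref{large}, and then Proposition \ref{key} with $\la=\log(e/\tilde\nu)$ and $\la_0=1$. Since $e^{\la_0-\la}=\tilde\nu$, we get $|\tilde t_2|\ls f_0+\sum_{n\gs1}f_n(t)+r(t)$ with
$$\int f_0\,d\tilde\nu+\sum_{n\gs1}\Big(2^n\|f_n(t)/\la\|_\infty+\sum_zf_n(t)(z)\,\tilde\nu_z^2\Big)+\sum_zr(t)(z)\ls KS.$$
Regard these functions as functions on $\Omega$, constant on the cells and zero elsewhere, and return to the canonical model. The cell $z$ has $\nu$-measure $\tilde\nu_z^3$, and $e^{\la(z)}\tilde\nu_z^3=e\tilde\nu_z^2$. Hence (\ref{moment}) gives
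$$\|f_0\|_1+\sum_{n\gs1}\big\||X|_{f_n(t)}\big\|_{L^{2^n}}\ls KS.$$
Each cell contains at most one point, so $|X|_{r(t)}\ls KS$. As in the proof of Theorem \ref{selector}, we may add $r(t)$ to a bracket of high level.

Finally, define $\Theta\phi(i,y)=2^{-l}y\,\phi(i,l)$ on $E_{i,l}$, and $\Theta\phi=0$ off the cells. Then $|\Theta\phi|\ls|\phi|$, and $\Theta$ is a contraction from $L^p(\tilde\nu)$ to $L^p(\nu)$ for $p=2,\infty$. We have
$$t=\Theta\tilde t_1+\big(\Theta\tilde t_2+t\1_{\{y>2^{l_0}\}}\big).$$
The first terms lie in $\Theta\tilde T_1$, which has $\gamma_2+\gamma_1\ls KS$. The second terms form a set with $\gamma_+\ls KS$, the bracket of level zero being $f_0+F_*$. So $\Gamma(T)\ls KS$.

\section{Appendix}
\subsection{Passage to countable index sets}\label{limit}
We extend the Poisson case of Proposition \ref{key}, with constant $\la=\la_0$, to a $\sigma$-finite $\Omega$ and $U=\{u_1,u_2,\dots\}$. Note that $\|u_i\|_1\ls S$.

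For each $N$ choose simple functions $0\ls u_i^N\ls u_i$, $i\ls N$, with $\|u_i-u_i^N\|_1\ls1/N$. They vanish outside a set of finite measure and are constant on the cells of a finite partition of that set. The numbers of points in these cells are independent Poisson variables. So Proposition \ref{key} yields families $\ccF_n^N$ and brackets $f_n^N(u_i)$ for the functions $u_i^N$.

Label the members of $\ccF^N_n$ by $1,\dots,N_{n-1}$, putting $0$ in place of unused or missing members. Every member satisfies
$$\|f\|_1\ls LS,\qquad\|f\|_\infty\ls L\la S2^{-n},$$
so the members are bounded in $L^2(\nu)$. Along a diagonal subsequence, each labelled member converges weakly in $L^2(\nu)$, and for all $i,n$ the label of $f_n^N(u_i)$ is eventually constant. This defines $\ccF_n$ and $f_n(u_i)\gs0$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are weakly lower semicontinuous on $L^2(\nu)$. By Fatou's lemma, the bound on the sum in (\ref{keyeq}) is preserved.

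Let $\nu(E)<\infty$. The uniform bound $L\la S2^{-n}$ allows us to pass to the limit term by term:
$$\int_E\Big(u_i-\sum_nf_n(u_i)\Big)d\nu=\lim_N\int_E\Big(u^N_i-\sum_nf^N_n(u_i)\Big)d\nu\ls Le^{-\la}S.$$
As $\nu$ is $\sigma$-finite, $r(u_i)=(u_i-\sum_nf_n(u_i))_+$ satisfies $\|r(u_i)\|_1\ls Le^{-\la}S$, as required.

\subsection{Necessity of regular moments}
We prove Theorem \ref{canon}(b). Let $y(s)=\inf\{x\gs0:\P(|Y|>x)\ls e^{-s}\}$. Then $|Y|$ is distributed as $y(\mathcal E)$, where $\mathcal E$ is standard exponential, and
$$\P(|Y|>y(s))\ls e^{-s}\ls\P(|Y|\gs y(s)),\qquad y(s)\ls e^{s/p}\|Y\|_{L^p}.$$

Suppose first that for some $a\gs1$ we have $y(2s)\ls2^ay(s)$ for all large $s$. Then $y(x)\ls y(r)(1+(2x/r)^a)$ for large $r$ and all $x$. Hence $\|Y\|_{L^{2r}}\ls K(a)y(r)\ls eK(a)\|Y\|_{L^r}$ for large $r$, and $Y$ is regular.

Assume now that $Y$ is not regular. Then $\limsup_{s\to\infty}y(2s)/y(s)=\infty$. Fix $\kappa\in(1/p,1)$ and an integer $w\gs2$. From now on $K$ depends only on $\kappa$. There are arbitrarily large $s_0$ with
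$$y(s_0)\gs w\,y\big((1-\tfrac1{8w})s_0\big).$$
We take such an $s_0$, large in terms of $w$ and $\kappa$. Since $y(x)e^{-\kappa x}$ is bounded, we can choose $s\gs s_0$ with
\begin{equation}\label{growth}
y(x)\ls2y(s)e^{\kappa(x-s)}\quad\text{for all }x\gs s_0 .
\end{equation}
Put $s'=(1-\frac1{4w})s$. We claim that $y(s')\ls y(s)/w$. If $s'\ls(1-\frac1{8w})s_0$, this follows by monotonicity. Otherwise $s\gs(1+\frac1{8w})s_0$. Then $x=\max(s_0,s')$ satisfies $s-x\gs s_0/(8w)$, and the claim follows from (\ref{growth}). Integrating (\ref{growth}) also gives
\begin{equation}\label{tail}
\int_x^\infty y(v)e^{-v}\,dv\ls Ky(s)e^{\kappa(x-s)-x},\qquad x\gs s.
\end{equation}

Use the construction of Section \ref{opt} with $R=1$ and $q=\lceil e^{s/(w-1)}\rceil$. As $s$ is large, $e^s\ls b\ls2e^s$. Index the copies of $Y$ by $W$, and take $T=T_W$ and $\Omega_i=W_i\times[0,\infty)$. Let $\zeta_i=(v_i,\eta_i)$, where the $\eta_i$ are independent of each other and of the clique, and distributed as $|Y|$ given $|Y|\gs y(s)$. The density of $\zeta_i$ with respect to $\nu$ is at most $e^s/b\ls1$, and (\ref{finner}) holds. By Lemma \ref{signed},
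$$\Gamma(T)\gs w\,y(s)/L .$$

It remains to bound the process. In a clique, either at most one $|Y_v|$ exceeds $y(s')$, or each such $v$ is linked to another one. Therefore
$$\sup_T|X|_t\ls w\,y(s')+\max_{v\in W}|Y_v|+\sum_{(v,v')\text{ linked}}|Y_v|\1_{\{|Y_v|>y(s'),\ |Y_{v'}|>y(s')\}},$$
where the sum is over ordered pairs. The first term is at most $y(s)$. By (\ref{growth}) and (\ref{tail}) at $x=s+\log w$, the second has mean at most
$$y(x)+wb\int_x^\infty y(v)e^{-v}\,dv\ls Kw^\kappa y(s).$$
The sum has at most $4w^2e^{2s-s/w}$ terms. Each has mean at most $e^{-s'}\int_{s'}^\infty y(v)e^{-v}\,dv\ls Ky(s)e^{-2s'}$, by (\ref{tail}) at $x=s$. So the sum has mean at most $Kw^2e^{-s/(2w)}y(s)\ls y(s)$.

Hence $\E\sup_TX_t\ls Kw^\kappa y(s)$, and $\Gamma(T)/\E\sup_TX_t\gs w^{1-\kappa}/K$. Since $w$ is arbitrary, this ratio is unbounded.

\end{document}
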